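# Frattini subgroups in automorphism groups of virtually special groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detcherry and Kalfagianni recently proved Ivanov's conjecture that the finite-index Frattini subgroup of a finitely generated subgroup of a mapping class group is nilpotent. We prove this for every subgroup of $\mathrm{Aut}(\Gamma)$ or $\mathrm{Out}(\Gamma)$, where $\Gamma$ is any virtually special group. This includes $\mathrm{Out}(F_n)$ and the automorphism groups of right-angled Artin and Coxeter groups. In all these cases the finite-index Frattini subgroup equals the ordinary one. For level 3 subgroups of mapping class groups and of $\mathrm{Out}(F_n)$, we compute it exactly.

## 1. Introduction

Let $\Phi(G)$ be the intersection of the maximal subgroups of a group $G$, and $\Phi_f(G)$ the intersection of those of finite index. An empty intersection is $G$.

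**Known results.** Platonov [Pl] proved that $\Phi_f(G)$ is nilpotent for finitely generated linear $G$. Ivanov [I1] proved that $\Phi(G)$ is nilpotent for finitely generated $G\le \mathrm{Mod}(S_g)$, and asked the same for $\Phi_f(G)$ [I2]. Masbaum and Reid [MR] settled this for normal subgroups and for subgroups virtually containing the Torelli group. They also showed that $\Phi_f(\mathrm{Out}(F_n))=1$ for $n\geq3$. The best result so far is due to Detcherry and Kalfagianni [DK]: using quantum representations, they proved that $\Phi_f(G)$ is nilpotent for every finitely generated $G\le\mathrm{Mod}(S_g)$.

To my knowledge, the corresponding statement for subgroups of $\mathrm{Out}(F_n)$ was open. Platonov's theorem does not apply, since $\mathrm{Out}(F_n)$ is not linear for $n\ge4$ [FP].

**New results.** A *special* group is the fundamental group of a compact special cube complex [HW]. Virtually special groups include free groups of finite rank, surface groups, right-angled Artin and Coxeter groups, and cubulated hyperbolic groups.

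**Theorem A.** *Let $\Gamma$ be virtually special and let $G$ be any subgroup of $\mathrm{Out}(\Gamma)$ or $\mathrm{Aut}(\Gamma)$.*

1. *If $N\lhd G$ has nilpotent image in every finite quotient of $G$, then $N$ is finitely generated and nilpotent.*
2. *$\Phi_f(G)=\Phi(G)$, and this group is finitely generated and nilpotent.*

The theorem of [DK] is contained in the case $\Gamma=\pi_1(S_g)$. For free and surface groups we obtain more. The *congruence images* of $N\le\mathrm{Out}(\pi)$ are its images in the groups $\mathrm{Out}(\pi/K)$, with $K$ characteristic of finite index.

**Theorem B.** *Let $\pi=F_n$ with $n\ge2$, or $\pi=\pi_1(S_g)$ with $g\ge2$. Let $G\le \mathrm{Out}(\pi)$, and let $G_0$ be the kernel of its action on $H_1(\pi;\mathbb Z/3)$.*

1. *If all congruence images of $N\le\mathrm{Out}(\pi)$ are nilpotent, then $N$ is finitely generated and nilpotent, and $[N,N]$ is finite. This applies to $N=\Phi_f(G)$.*
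2. $\displaystyle \Phi_f(G_0)=Z(G_0)\cap\bigcap_{p\text{ prime}}[G_0,G_0]\,G_0^{\,p}.$
3. *If $G$ is finitely generated, then $\Phi_f(G)$ is commensurable with the kernel of $Z(G_0)\to H_1(G_0;\mathbb Q)$.*

We replace quantum representations by the homology of finite covers. The main input is the following, which extends a theorem of Hadari [Ha] for fully irreducible automorphisms.

**Theorem C.** *If $f\in\mathrm{Aut}(F_n)$ represents an exponentially growing outer class, then $f$ has spectral radius greater than $1$ on $H_1(K;\mathbb Q)$ for some characteristic finite-index subgroup $K\le F_n$.*

Sections 2–4 prove Theorems B and C, and Theorem A for free and surface groups. Section 5 treats general special groups, using Fioravanti's structure theory [F1, F2].

We write $Z_G(X)$ and $N_G(X)$ for centralisers and normalisers. We use four classical theorems (see [Ro]).

- **Zassenhaus.** Solvable subgroups of $\mathrm{GL}_d$ over any field have derived length at most some $\delta(d)$.
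- **Mal'cev.** Solvable subgroups of $\mathrm{GL}_d(\mathbb Z)$ are polycyclic.
- **Hirsch.** A polycyclic group whose finite quotients are all nilpotent is nilpotent.
- **Schur.** If $G/Z(G)$ is finite, so is $[G,G]$.

## 2. A property that survives extensions

Call $N\le E$ *$E$-pronilpotent* if every homomorphism from $E$ to a finite group maps $N$ to a nilpotent group. Say that $E$ has **property (P)** if all its $E$-pronilpotent subgroups are virtually polycyclic.

**Lemma 2.1.** *If $E$ has (P), then both conclusions of Theorem A hold for every $G\le E$.*

*Proof.* A subgroup $N$ as in (1) is $E$-pronilpotent, hence virtually polycyclic. Let $N_0\le N$ be characteristic of finite index. The map $G\to\mathrm{Aut}(N/N_0)$ shows that $N/N_0$ is nilpotent modulo its centre, hence nilpotent (as in [DK, Lemma 3.2]). Thus all finite quotients of $N$ are nilpotent. So $N$ is polycyclic, and nilpotent by Hirsch's theorem.

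In a finite quotient $Q$ of $G$, the image of $\Phi_f(G)$ lies in the nilpotent group $\Phi(Q)$. So (1) applies to $\Phi_f(G)$.

Suppose a maximal subgroup $M$ does not contain $\Phi_f(G)$. Let $B$ be the last term of the lower central series of $\Phi_f(G)$ not contained in $M$. Then $G=MB$ and $[B,B]\le M$, so $B\cap M\lhd G$. By maximality of $M$, the finitely generated abelian group $B/(B\cap M)$ has no proper nontrivial characteristic subgroup, so it is finite. Thus $M$ has finite index, a contradiction. ∎

**Lemma 2.2.**

1. *$\mathrm{GL}_d(\mathbb Z)$ has (P).*
2. *(P) passes to subgroups, finite-index overgroups and finite direct products.*
3. *If $E$ has (P) and $D\lhd E$ is finite or central, then $E/D$ has (P).*
4. *Let $\rho:E\to E'$ be a homomorphism. Let $J\lhd E$ be finitely generated and contain a finite-index subgroup of $\ker\rho$. If $J$ and $E'$ have (P), so does $E$.*

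*Proof.* (1) The $\delta(d)$-th derived subgroup of a pronilpotent subgroup is trivial modulo every prime, hence trivial. Apply Mal'cev's theorem.

(2) Subgroups and products are immediate. If $[E:E_0]<\infty$, every finite-index subgroup of $E_0$ contains a finite-index normal subgroup of $E$. So $N\cap E_0$ is $E_0$-pronilpotent whenever $N$ is $E$-pronilpotent.

(3) Let $N/D$ be $(E/D)$-pronilpotent. In any finite quotient of $E$, the image of $Z_N(D)$ is a central extension of a nilpotent group. So $Z_N(D)$ is virtually polycyclic, and it has finite index in $N$.

(4) Let $N$ be $E$-pronilpotent. Then $\rho(N)$ is virtually polycyclic. For $J_0\le J$ characteristic of finite index, the map $E\to\mathrm{Aut}(J/J_0)$ shows that $N\cap J$ has nilpotent image in $J/J_0$. As $J$ is finitely generated, $N\cap J$ is $J$-pronilpotent. Hence $N\cap J$, $N\cap\ker\rho$ and $N$ are virtually polycyclic. ∎

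**Lemma 2.3.** *Let $\Gamma_0$ have finite index in a finitely generated group $\Gamma$. If $\Gamma_0$ and $\mathrm{Out}(\Gamma_0)$ have (P), so do $\mathrm{Out}(\Gamma)$ and $\mathrm{Aut}(\Gamma)$.*

*Proof.* Let $K$ be the normal core of $\Gamma_0$. Its centre is finitely generated, by (P). Let $B\le\mathrm{Aut}(\Gamma)$ be the finite-index subgroup preserving $K$ and acting trivially on $\Gamma/K$. Let $I\lhd B$ consist of the conjugations by elements of $K$.

The elements $b\in B$ that are the identity on $\Gamma_0$ embed in a finite power of $Z(K)$, by evaluating $b(g)g^{-1}$ on generators of $\Gamma$. Their image has finite index in the kernel of $B/I\to\mathrm{Out}(\Gamma_0)$. So $B/I$ has (P), by Lemma 2.2(4). The map $B/I\to\mathrm{Out}(\Gamma)$ has finite kernel and finite-index image, so $\mathrm{Out}(\Gamma)$ has (P).

Finally, $\mathrm{Inn}(\Gamma)=\Gamma/Z(\Gamma)$ is finitely generated and has (P). Hence so does $\mathrm{Aut}(\Gamma)$. ∎

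The next lemma adapts the Sylow argument of [DK, Lemma 3.2]. For $D\lhd\Lambda$, a quotient of $\Lambda$ is *nilpotent mod $D$* if it becomes nilpotent on killing the image of $D$.

**Lemma 2.4.** *Let $A\lhd\Lambda$ be abelian of finite index, and let $D\lhd \Lambda$ be finite. Let $\mathcal C$ be a family of finite quotients of $\Lambda$, all nilpotent mod $D$. Suppose that for each $u\in A\setminus\{1\}$ and each prime $\ell$, the order of $u$ in some member of $\mathcal C$ is divisible by $\ell$. Then $[\Lambda,\Lambda]$ is finite.*

*Proof.* Choose $\ell\nmid[\Lambda:A]\,|D|$. For $\bar\Lambda\in\mathcal C$, the Sylow $\ell$-subgroup of $\bar\Lambda/\bar D$ is an abelian direct factor. So commutators have order prime to $\ell$ in $\bar\Lambda/\bar D$, and hence in $\bar\Lambda$. For $g\in\Lambda$ and $a\in A$, the element $[g,a]\in A$ must therefore be trivial. Apply Schur's theorem. ∎

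**Lemma 2.5.** *Let $\Lambda\le\mathrm{GL}_d(\mathbb Z)$ and let $D\lhd\Lambda$ be finite. Suppose the reduction of $\Lambda$ modulo every positive integer is nilpotent mod $D$. Then all eigenvalues of elements of $[\Lambda,\Lambda]$ are roots of unity.*

*Proof.* Choose a basis of $\mathbb Z^d$ adapted to a composition series of $\mathbb Q^d$, and replace $\Lambda$ by its block-diagonal part. This preserves the hypothesis and the eigenvalues, and makes $\Lambda$ completely reducible.

The finite-index subgroup $Z_\Lambda(D)$ is nilpotent modulo every prime, so it is solvable by Zassenhaus's theorem. A completely reducible virtually solvable linear group is virtually abelian. Thus $\Lambda$ has a torsion-free abelian normal subgroup $A$ of finite index.

Given $u\in A\setminus\{1\}$ and a prime $\ell$, some power $u^s\ne1$ is trivial modulo $\ell$. It has nontrivial $\ell$-power order modulo some $\ell^j$. By Lemma 2.4, $[\Lambda,\Lambda]$ is finite. ∎

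## 3. Proof of Theorem C

Call an automorphism $f$ of a finitely generated group $\Gamma$ *expanding* if it has spectral radius greater than $1$ on $H_1(K;\mathbb Q)$ for some invariant finite-index subgroup $K$.

Finite-index inclusions are surjective on $H_1(-;\mathbb Q)$, so $K$ may be taken characteristic. Inner automorphisms then act through a finite group normalised by $f$. Hence being expanding depends only on the outer class, and is unchanged by taking positive powers.

We use two theorems.

- **Liu [Li].** A mapping class of a closed orientable surface with a pseudo-Anosov component is expanding.
- **Hadari [Ha].** A fully irreducible element of $\mathrm{Out}(F_n)$, $n\geq 2$, is expanding.

**Lemma 3.1.** *If $f$ induces an expanding automorphism on a quotient, on an invariant finite-index subgroup, or on an invariant retract, then $f$ is expanding.*

*Proof.* The first two cases are immediate. Let $r:\Gamma\to L$ be a retraction with $f(L)=L$, and let $L'\le L$ witness that $f|_L$ is expanding. Choose a characteristic finite-index subgroup $K$ of $\Gamma$ inside $r^{-1}(L')$.

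The equivariant surjection $H_1(K\cap L;\mathbb Q)\to H_1(L';\mathbb Q)$ factors through $H_1(K;\mathbb Q)$, using $r$. Its kernel therefore contains that of the equivariant map $H_1(K\cap L;\mathbb Q)\to H_1(K;\mathbb Q)$. So $H_1(L';\mathbb Q)$ is an equivariant subquotient of $H_1(K;\mathbb Q)$. ∎

*Proof of Theorem C.* Write $F=F_n$. We first remove the polynomially growing subgroups by Dehn filling, a device also used in [DHKT].

There are finitely many conjugacy classes of maximal nontrivial polynomially growing subgroups $B_1,\dots,B_r$, possibly none. They are finitely generated and form a malnormal family [Le2]. Replace $f$ by a power fixing each class. Then $M=F\rtimes_f\mathbb Z$ is hyperbolic relative to the mapping tori $B_i\rtimes\mathbb Z$ [Gh, DL].

Choose $w\in F$, not a proper power, whose conjugacy class grows exponentially. The family $\{B_1,\dots,B_r,\langle w\rangle\}$ is malnormal, so $F$ is hyperbolic relative to it. We apply two filling theorems.

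- **Osin [Os].** If normal subgroups of the peripheral groups avoid a certain finite set of nontrivial elements, then the peripheral quotients embed in the filled group, which is hyperbolic relative to them.
- **Wise's malnormal special quotient theorem** (see [AGM]). There are finite-index subgroups $\dot B_i\le B_i$ such that killing any finite-index normal subgroups of the $B_i$ contained in the $\dot B_i$ gives a hyperbolic, virtually special quotient of $F$.

Take sufficiently deep characteristic finite-index subgroups $B_i'\le B_i$. Their normal closure $R$ in $F$ is $f$-invariant. The group $\bar F=F/R$ is hyperbolic and virtually torsion-free. It is infinite, since $\langle w\rangle$ embeds in it. The group $M/R=\bar F\rtimes\mathbb Z$ is hyperbolic relative to virtually cyclic groups, so it is hyperbolic.

Let $H\le\bar F$ be torsion-free and characteristic of finite index, and let $\psi$ be the induced automorphism of $H$. Since $M/R$ contains no $\mathbb Z^2$, no nontrivial conjugacy class of $H$ is $\psi$-periodic.

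If $H$ is free, let $L$ be a nontrivial free factor of least rank whose conjugacy class is periodic (possibly $H$ itself). Otherwise let $L$ be a one-ended Grushko factor. After taking a power and composing with an inner automorphism, we have $\psi(L)=L$. By Lemma 3.1 it suffices to show that $\psi|_L$ is expanding.

In the first case, $L$ has rank at least $2$ and $\psi|_L$ is fully irreducible, so Hadari's theorem applies.

In the second case, $L$ is hyperbolic with infinite $\mathrm{Out}(L)$, so it splits over $\mathbb Z$ [BF]. If $L$ were not a closed surface group, its canonical JSJ splitting [Bo] would be nontrivial, and the edge groups would give periodic conjugacy classes. So $L$ is a closed surface group. On its orientation subgroup, $\psi^2$ has no nontrivial periodic class and is therefore pseudo-Anosov. Liu's theorem applies. ∎

## 4. Free groups and surface groups

Let $\pi$ be as in Theorem B. Every subgroup of $\mathrm{Out}(\pi)$ either contains a nonabelian free group, or is finitely generated and virtually abelian [I1, BLM, BFH1, BFH2, BFH3].

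Call $N\le\mathrm{Out}(\pi)$ *congruence-nilpotent* if all its congruence images are nilpotent. Equivalently, for every finite group $Q$, it induces a nilpotent permutation group on
$$X_Q(\pi)=\mathrm{Hom}(\pi,Q)/\text{conjugation}.$$

**Proposition 4.1.** *Congruence-nilpotent subgroups of $\mathrm{Out}(\pi)$ are finitely generated and virtually abelian. In particular, $\mathrm{Out}(\pi)$ has (P).*

*Proof.* It suffices to rule out a congruence-nilpotent nonabelian free subgroup $N$.

Let $K\le\pi$ be characteristic of finite index. The preimage of $N$ in $\mathrm{Aut}(\pi)$ acts on $H_1(K;\mathbb Z)$ through a group $\Lambda$, and $\mathrm{Inn}(\pi)$ acts through a finite normal subgroup $D$. The reduction of $\Lambda$ modulo $m$, divided by the image of $D$, is a quotient of the image of $N$ in $\mathrm{Out}(\pi/[K,K]K^m)$. By Lemma 2.5, **no element of $[N,N]$ is expanding**.

*Surface groups.* By Liu's theorem, no element of $[N,N]$ has a pseudo-Anosov component. Such a subgroup is virtually a group of twists about a single multicurve [I1, Chapter 7], hence virtually abelian. This is a contradiction.

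*Free groups.* We induct on the rank, the conclusion being trivial in rank one. Choose a rank two subgroup $L\le[N,N]$ acting trivially on $H_1(\pi;\mathbb Z/3)$. By Theorem C, its elements grow polynomially. By the Kolchin theorem [BFH2], any such finitely generated group preserves a nontrivial free splitting.

After passing to finite index, $L$ preserves a one-edge splitting
$$\pi=B*C\qquad\text{or}\qquad \pi=B*\langle t\rangle,$$
and acts trivially on its quotient graph. In the second case put $C=B$.

Restriction $X_Q(\pi)\to X_Q(B)$ is an equivariant surjection. So the image of $L$ in $\mathrm{Out}(B)$ is congruence-nilpotent, and hence virtually abelian by induction. The same holds for $C$. The kernel $L'$ of these restrictions is therefore nonabelian.

This kernel lies in the image of a homomorphism $\tau:B\times C\to\mathrm{Out}(\pi)$. In the first case, $\tau(b,c)$ conjugates $B$ by $b$ and $C$ by $c$. In the second, it fixes $B$ and sends $t$ to $b^{-1}tc$. By symmetry, assume that the first projection $M\le B$ of $\tau^{-1}(L')$ is nonabelian. Since $B$ embeds in $\mathrm{GL}_2(\mathbb Z)$, Lemma 2.2 gives an epimorphism $q:B\to Q$ onto a finite group with $q(M)$ not nilpotent.

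We claim that if $\tau(b,c)$ acts trivially on $X_Q(\pi)$, then $q(b)\in Z(Q)$. Let $y\in Q$.

- In the first case, extend $q$ by a surjection $C\to\langle y\rangle$. An element conjugating $q$ to $q\tau(b,c)$ lies in $q(b)Z(Q)$ and commutes with $y$.
- In the second case, extend $q$ by $t\mapsto y$. The conjugating element is central, so $q(b)^{-1}y\,q(c)=y$.

As $y$ is arbitrary, the claim follows in both cases. Hence the nilpotent group induced by $L'$ on $X_Q(\pi)$ surjects onto the image of $q(M)$ in $Q/Z(Q)$. So $q(M)$ is nilpotent, a contradiction. ∎

**Proposition 4.2.** *Let $D\lhd N\le\mathrm{Out}(\pi)$ with $D$ finite. Suppose all congruence images of $N$ are nilpotent mod $D$. Then $N$ is finitely generated, $[N,N]$ is finite, and $N/D$ is nilpotent.*

*Proof.* The finite-index subgroup $Z_N(D)$ is congruence-nilpotent. So $N$ is finitely generated and has a torsion-free abelian normal subgroup $A$ of finite index.

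Every nontrivial element of $\mathrm{Out}(\pi)$ moves a conjugacy class [Gr], and $\pi$ is conjugacy $\ell$-separable for every prime $\ell$ (see [Pa]). So, for each $\ell$, every nontrivial element survives in some $\mathrm{Out}(\pi/K)$ with $\pi/K$ a finite $\ell$-group.

Given $u\in A\setminus\{1\}$, apply this to a nontrivial power of $u$ acting trivially on $H_1(\pi;\mathbb F_\ell)$. Its image has nontrivial $\ell$-power order. By Lemma 2.4, $[N,N]$ is finite.

Some congruence map is injective on the finite group $[N,N]D$. Since its image is nilpotent mod $D$, a term of the lower central series of $N$ lies in $D$. ∎

*Proof of Theorem B.* Part (1) is the case $D=1$ of Proposition 4.2.

(2) Solvable subgroups of $G_0$ are virtually abelian, and hence abelian, by [I1] for surfaces and [HM] for free groups. If $N\lhd G_0$ is solvable and $g\in G_0$, then $\langle N,g\rangle$ is solvable. So every solvable normal subgroup of $G_0$ is central. In particular $\Phi_f(G_0)$ is central.

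The subgroup $[G_0,G_0]G_0^{\,p}$ is the intersection of the normal subgroups of index $p$. This gives the inclusion $\subseteq$. Conversely, a maximal subgroup that omits a central element is normal, so it has prime index. This gives $\supseteq$.

(3) Let $Z_1$ be the stated kernel. The subgroup $Z(G_0)\cap[G_0,G_0]$ has finite index in $Z_1$. It lies in $\Phi_f(G_0)$ by (2), and $\Phi_f(G_0)\le\Phi_f(G)$ because $G_0\lhd G$ [MR, Proposition 4.2]. It remains to show that $\Phi_f(G)\cap G_0\le Z_1$.

This subgroup is central in $G_0$, as above. For $p\nmid[G:G_0]$, the group $G/[G_0,G_0]G_0^{\,p}$ is a split extension of the semisimple module $H_1(G_0;\mathbb F_p)$, by the theorems of Schur–Zassenhaus and Maschke. Its Frattini subgroup therefore meets this module trivially. So $\Phi_f(G)\cap G_0$ vanishes in $H_1(G_0;\mathbb F_p)$ for almost all $p$, and hence in $H_1(G_0;\mathbb Q)$. ∎

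## 5. Special groups

### 5.1. Background

A special group $\Gamma$ is a *convex-cocompact* subgroup of a right-angled Artin group $A_\Delta$. This means that it acts cocompactly on a convex subcomplex of the universal cover of the Salvetti complex. Like $A_\Delta$, it embeds in some $\mathrm{GL}_d(\mathbb Z)$, is residually torsion-free nilpotent, and has unique roots.

A *centraliser* in $\Gamma$ is a subgroup $Z_\Gamma(X)$ with $X\subseteq\Gamma$. A *parabolic* subgroup is the intersection of $\Gamma$ with a conjugate of some $A_{\Delta'}$, $\Delta'\subseteq\Delta$. A *virtual product* is a group with a finite-index subgroup that is a product of two infinite groups. The *singular* subgroups of $\Gamma$ are its maximal virtual products.

We use the following results of [F2]. Items (S1)–(S3) are in §2.1 there, (S4) is Proposition 4.5, (S5) is Theorem D, and (S6) is Theorem C(2).

**(S1)** Centralisers and parabolic subgroups are convex-cocompact. Each family is closed under intersections and has chains of bounded length. There are finitely many conjugacy classes of parabolic subgroups.

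**(S2)** Let $H,K\le\Gamma$ be convex-cocompact.

- The groups $H\cap gKg^{-1}$ are convex-cocompact and form finitely many $H$-conjugacy classes.
- If $gHg^{-1}\le H$, then equality holds.
- $N_\Gamma(H)$ has a finite-index subgroup of the form $H\times H'$.
- If $A_\Delta=\prod A_{\Delta_i}$, then $\prod(H\cap A_{\Delta_i})$ has finite index in $H$.

**(S3)** In a minimal simplicial $\Gamma$-tree with convex-cocompact edge groups, the vertex groups are convex-cocompact. For convex-cocompact $H$, the group $N_\Gamma(H)$ acts cocompactly on $\mathrm{Fix}(H)$.

**(S4)** Every virtual product in $\Gamma$ lies in a singular subgroup. Singular subgroups are parabolic.

**(S5)** If $\Gamma$ is one-ended, it has an $\mathrm{Aut}(\Gamma)$-invariant minimal tree $T$, possibly a point, in which singular subgroups are elliptic. Each edge group is a centraliser or cyclic. Each vertex group is either a quadratically hanging surface group or *rigid*. Here rigid means convex-cocompact and elliptic in every splitting of $\Gamma$ over centralisers in which the singular subgroups are elliptic.

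**(S6)** $\mathrm{Out}(\Gamma)$ is virtually torsion-free, of finite virtual cohomological dimension.

By (S2), singular subgroups are self-normalising. Next, for $g\ne1$, Servatius's description of centralisers in $A_\Delta$ gives a homomorphism $Z_\Gamma(g)\to\mathbb Z$ that is nonzero on $g$. The product of its kernel with $\langle g\rangle$ has finite index in $Z_\Gamma(g)$. Hence:

$$\text{for } g\neq1,\ Z_\Gamma(g)\text{ is cyclic or lies in a singular subgroup.}\tag{$*$}$$

Finally, let a group $\Gamma$ act minimally and cocompactly on a tree that is not a line. The outer automorphisms preserving the tree and acting trivially on the quotient graph map to $\prod_v\mathrm{Out}(\Gamma_v)\times\prod_e\mathrm{Out}(\Gamma_e)$. The kernel is the *twist group*. It is the quotient of $\prod_e Z_{\Gamma_{o(e)}}(\Gamma_e)$, taken over oriented edges, by a central subgroup [BJ], [Le1, §§2–3].

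### 5.2. Free products

**Proposition 5.1.** *Let $\Gamma=H_1*\dots*H_k*F_m$ be the Grushko decomposition of a special group. If each $\mathrm{Out}(H_i)$ has (P), so does $\mathrm{Out}(\Gamma)$.*

*Proof.* By Proposition 4.1 we may assume $k\ge1$ and $k+m\ge2$. A finite-index subgroup of $\mathrm{Out}(\Gamma)$ maps to $\prod\mathrm{Out}(H_i)$. The kernel is the Fouxe-Rabinovitch group $E$ of classes acting on each $H_i$ by a conjugation. It is finitely generated, by the Fouxe-Rabinovitch generators [Gi]. So it suffices to prove (P) for $E$. Let $N$ be $E$-pronilpotent.

Embed the $H_i$ in $\mathrm{GL}_d(\mathbb Z)$. For a large prime $p$, let $\bar H_i$ be the reduction modulo $p$, and put
$$\Gamma_p=\bar H_1*\dots*\bar H_k*F_m.$$
There is an induced map $E\to\mathrm{Out}(\Gamma_p)$. Let $N_p$ be the image of $N$. We will bound the derived length of $N_p$ independently of $p$.

*Step 1: $N_p$ is nilpotent and $W=[N_p,N_p]$ is finite.* Choose a characteristic nonabelian free subgroup $K\le\Gamma_p$ of finite index. Its centraliser is a finite normal subgroup of a free product, so it is trivial. Thus $\mathrm{Aut}(\Gamma_p)/\mathrm{Inn}(K)$ embeds in $\mathrm{Out}(K)$. Its quotient by the finite group $D=\Gamma_p/K$ is $\mathrm{Out}(\Gamma_p)$. Apply Proposition 4.2 to the preimage of $N_p$.

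*Step 2: $W$ has bounded derived length.* The preimage of $W$ in $\mathrm{Aut}(\Gamma_p)$ is finitely generated and virtually free. So it acts on a tree with finite stabilisers.

Collapse the edges with nontrivial $\Gamma_p$-stabiliser. Each nontrivial finite subgroup of $\Gamma_p$ lies in a unique conjugate of some $\bar H_i$. So each collapsed component determines one such conjugate, and that conjugate contains its $\Gamma_p$-stabiliser. Now pass to the minimal subtree and erase vertices of valence two with trivial stabiliser.

We obtain a $W$-invariant splitting with trivial edge groups, whose nontrivial vertex groups are the $\bar H_i$. Its graph has rank $m$, and all but $k$ vertices have valence at least three. So it has at most $3m+2k$ edges.

A normal subgroup $W_0\le W$ of index at most $(6m+4k)!$ acts trivially on this graph. It lies in the twist group, which is a product of copies of the $\bar H_i$ modulo a central subgroup. The preimage of $W_0$ in this product is nilpotent. Each factor lies in $\mathrm{GL}_d(\mathbb F_p)$, so $W_0$ has derived length at most $\delta(d)$. This gives the uniform bound.

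*Step 3: $N$ is solvable.* It suffices to show that an element of $E$ that is trivial in $\mathrm{Out}(\Gamma_p)$ for all large $p$ is trivial. Represent it by $\alpha$ with $\alpha|_{H_1}=\mathrm{id}$. On $\Gamma_p$, it is conjugation by some $z_p\in Z(\bar H_1)$.

Take $x\neq1$ in another factor. Let $a$ be the first syllable of $\alpha(x)$ if that syllable lies in $H_1$, and let $a=1$ otherwise. The normal form of $\alpha(x)$ stays reduced for large $p$, so $z_p=\bar a$. Thus $\alpha$ agrees with conjugation by $a$ in all these quotients, and hence in $\Gamma$.

*Step 4: $N$ is polycyclic.* We use an argument of Bass and Lubotzky [BL]. By (S6), the solvable group $N$ has finite Hirsch length. The representatives of its elements that fix $H_1$ pointwise form an extension $\tilde N\le\mathrm{Aut}(\Gamma)$ of $N$ by $Z(H_1)$. So $\tilde N$ is also solvable of finite Hirsch length.

Let $I_j\le\tilde N$ be the kernel of the action on the largest torsion-free nilpotent quotient of $\Gamma$ of class at most $j$. Then $\bigcap I_j=1$, and each $I_j/I_{j+1}$ is finitely generated free abelian. Only finitely many of these quotients can be nontrivial, so some $I_j$ is trivial. Finally, $\tilde N/I_1$ is polycyclic by Mal'cev's theorem. ∎

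### 5.3. Rigid vertex groups

The next lemma and the induction in §5.4 follow Fioravanti's method [F1], [F2, §5]. We include a proof of the exact statement we need.

**Lemma 5.2.** *Let $\Gamma$ be one-ended and special, and let $V$ be a rigid vertex group of the tree $T$ in (S5). Suppose $\phi_n\in\mathrm{Aut}(\Gamma)$ preserve $V$, preserve the conjugacy class of each edge group, and act on each singular subgroup by a conjugation. Then the $\phi_n|_V$ represent only finitely many elements of $\mathrm{Out}(V)$.*

*Proof.* Suppose instead that they are pairwise distinct in $\mathrm{Out}(V)$. Let $\mathcal H$ consist of the incident edge groups and the groups $V\cap S$ with $S$ singular. These are finitely generated and form finitely many $V$-conjugacy classes. We will construct a splitting that contradicts rigidity.

*Step 1: a limit tree.* The group $V$ acts properly and cocompactly on a convex subcomplex $Y$. With the $\ell^1$ metric, $Y$ embeds isometrically in a finite product of $A_\Delta$-trees, each dual to the hyperplanes with a given label.

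Fix a finite generating set of $V$, and let $\lambda_n$ be the minimal displacement of its $\phi_n$-image in the CAT(0) metric on $Y$. Then $\lambda_n\to\infty$. Twist the action by $\phi_n$, rescale by $1/\lambda_n$, and take an ultralimit based at minimising points. Statements about $n$ below hold along the ultrafilter.

The limit is a complete CAT(0) space with no fixed point, so orbits are unbounded. Hence $V$ has no fixed point in the limit of one of the trees. Let $R$ be the minimal $V$-subtree of that simplicial tree. Its arc stabilisers are parabolic in $V$. Projecting the base points to $R$, we obtain a nontrivial action on a limit $\mathbb R$-tree $R_\omega$, with translation lengths
$$\ell_\omega(g)=\lim \ell_R(\phi_n(g))/\lambda_n .$$

The function $\ell_R$ is constant on elements of $V$ that are conjugate in $\Gamma$. By $(*)$, each edge group of $T$ is cyclic or lies in a singular subgroup. The hypotheses therefore make every group in $\mathcal H$ elliptic in $R_\omega$.

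*Step 2: nontrivial arc stabilisers of $R_\omega$ are centralisers in $V$.* Let $H\ne1$ be the pointwise stabiliser of an arc $\beta$, the limit of arcs $\beta_n\subseteq R$. Choose a finite set $X\subseteq H$ with $Z_V(X)=Z_V(H)$, and put $X_n=\phi_n(X)$.

We freely trim $o(\lambda_n)$ from the ends of $\beta_n$. After trimming, each element of $X_n$ either fixes $\beta_n$, or is hyperbolic with translation length $o(\lambda_n)$ and axis containing $\beta_n$.

We claim that $Z_V(X_n)$ contains a hyperbolic element, and that its minimal subtree contains $\beta_n$ after further trimming.

Suppose first that $X_n$ fixes $\beta_n$, and let $P$ be the pointwise stabiliser of $\beta_n$. By (S2) and (S3), $Z_V(P)$ acts cocompactly on $\mathrm{Fix}(P)$. There are finitely many conjugacy classes of such $P$, and the length of $\beta_n$ tends to infinity. So $Z_V(P)$ is not elliptic, and $\beta_n$ lies uniformly close to its minimal subtree. Since $Z_V(P)\le Z_V(X_n)$, the claim follows.

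Suppose next that some $h\in X_n$ is hyperbolic, with axis $\alpha$. Let $P$ be the pointwise stabiliser of $\alpha$. For $x\in\alpha$, the stabilisers $P_j$ of $[x,h^jx]$ decrease with $j\geq 1$. By (S1), $P_j=P_{j+1}$ for some $j\le c$, where $c$ depends only on $V$. Then $P_j\le hP_jh^{-1}$, so $h$ normalises $P_j$ and $P_j=P$. Thus any element fixing a subarc of $\alpha$ of length $c\,\ell_R(h)$ lies in $P$.

For $g\in X_n$, the commutator $[g,h]$ fixes all but $o(\lambda_n)$ of $\beta_n$, so it lies in $P$. Hence $ghg^{-1}$ has axis $\alpha$, and $g$ acts on $\alpha$ as a translation. By (S2), a positive power of $h$ lies in $Pz$ for some $z\in Z_V(P)$. This $z$ has axis $\alpha$. Each $g\in X_n$ has a positive power in $P\langle z\rangle$, so $g$ commutes with $z$ by uniqueness of roots. This proves the claim.

In particular $Z_V(H)\ne1$. By $(*)$, the group $\hat H=Z_V(Z_V(H))$ lies in a singular subgroup, or is cyclic and contains $H\neq 1$. Either way $\ell_\omega$ vanishes on $\hat H$. For $g\in\hat H$, the axis or fixed set of $\phi_n(g)$ is $Z_V(X_n)$-invariant, so it contains $\beta_n$. Therefore $g$ moves the points of $\beta$ by $\ell_\omega(g)=0$. So $H=\hat H$.

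*Step 3: $V$ splits relative to $\mathcal H$ over a subgroup $C$ that is trivial or a centraliser in $V$.* By Step 2, (S1) and (S2), arc stabilisers are finitely generated, satisfy the ascending chain condition, and never properly contain a conjugate of themselves. Under these hypotheses, Guirardel's theorem [Gu, Theorem 5.1] gives two possibilities for the minimal subtree of $R_\omega$:

- $V$ splits relative to $\mathcal H$ over the pointwise stabiliser of an arc or of an infinite tripod; or
- the action is a graph of actions whose vertex actions are simplicial, axial or of Seifert type.

We are done in the first case, and also if all vertex actions are simplicial. Otherwise, consider an axial or Seifert vertex action, with group $U$ and kernel $K$.

If $K\ne1$, then $K$ is a centraliser. By (S2), $N_V(K)$ is a virtual product or a finite extension of $K$. So it is elliptic, which is impossible since it contains $U$. Thus $K=1$. An axial vertex would then give a non-elliptic $\mathbb Z^2$, contradicting (S4) and Step 1.

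So $U$ is the group of a compact surface, acting dually to an arational foliation. Such a surface contains an interior two-sided simple closed geodesic $\gamma$. Cutting along it splits $V$ over $\langle\gamma\rangle$ relative to $\mathcal H$. The group $Z_V(\gamma)$ preserves the axis of $\gamma$ in $R_\omega$, so it lies in $U$ and equals $\langle\gamma\rangle$.

*Step 4: a splitting of $\Gamma$ over a centraliser.* Refine $T$ using a one-edge splitting from Step 3, and collapse the old edges. This gives a one-edge $\Gamma$-tree $T'$ in which singular subgroups are elliptic and $V$ is not. The edges of the minimal $V$-subtree are the $V$-translates of an edge $e$ with stabiliser $C$. Since $\Gamma$ is one-ended, $C\neq1$.

Put $\hat C=Z_\Gamma(Z_\Gamma(C))$. As $C$ is a proper centraliser in $V$, we have $\hat C\cap V=C$ and $Z_\Gamma(C)\ne1$. By $(*)$, $\hat C$ is elliptic in $T'$.

In fact $\hat C$ fixes an endpoint of $e$. Otherwise, let $ge$ be the last edge on the path from $e$ to $\mathrm{Fix}(\hat C)$. Then $C\le gCg^{-1}$, so $g$ normalises $C$ and hence $\hat C$. As $\hat C$ fixes an endpoint of $ge$, it fixes an endpoint of $e$ after all.

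Subdivide $e$, and let $e_1$ be the half at that endpoint. Fold $e_1$ equivariantly with its $\hat C$-translates. In the graph of groups, this replaces the groups of $e_1$ and of the midpoint by $\hat C$. Since $\hat C\cap V=C$, no two edges of the minimal $V$-subtree are identified. Now collapse the orbit of the other half of $e$.

The result is a splitting of $\Gamma$ over the centraliser $\hat C$ in which singular subgroups are elliptic and $V$ is not. This contradicts rigidity. ∎

### 5.4. Proof of Theorem A

Special groups have (P), since they embed in $\mathrm{GL}_d(\mathbb Z)$. By Lemmas 2.1 and 2.3, it suffices to prove that $\mathrm{Out}(\Gamma)$ has (P) for every convex-cocompact $\Gamma\le A_\Delta$. We induct on the number of vertices of $\Delta$, the empty graph being trivial. For a given $\Delta$, we treat three cases in order.

*Case 1: $\Gamma$ is a virtual product.* By induction we may assume that $\Gamma$ lies in no proper parabolic subgroup of $A_\Delta$. Write $\Delta$ as a join of join-irreducible graphs $\Delta_1,\dots,\Delta_t$, and put $\Gamma_i=\Gamma\cap A_{\Delta_i}$. By (S2), $\Gamma_0=\prod\Gamma_i$ has finite index in $\Gamma$.

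Parabolic subgroups are closed under roots, so $\Gamma_i$ lies in no proper parabolic subgroup of $A_{\Delta_i}$. By [MO], such a subgroup is infinite cyclic or acylindrically hyperbolic. In particular it is not a virtual product. So $t\ge2$, and each $\mathrm{Out}(\Gamma_i)$ has (P) by induction.

Write $\Gamma_0=\mathbb Z^s\times H$, where $H$ is the product of the noncyclic $\Gamma_i$. These factors are centreless and directly indecomposable, so automorphisms of $H$ permute them. Hence $\mathrm{Out}(H)$ has (P). Now apply Lemma 2.2 to
$$1\to\mathrm{Hom}(H,\mathbb Z^s)\to\mathrm{Out}(\Gamma_0)\to \mathrm{GL}_s(\mathbb Z)\times\mathrm{Out}(H)\to1,$$
and then apply Lemma 2.3.

*Case 2: $\Gamma$ is one-ended and not a virtual product.* Take the tree $T$ of (S5). If it were a line, its edge group would be nontrivial, normal and of infinite index. Then $\Gamma$ would be a virtual product, by (S2) or because it would be virtually $\mathbb Z^2$. So $T$ is not a line.

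Let $S_1,\dots,S_r$ represent the conjugacy classes of singular subgroups. Let $E\le\mathrm{Out}(\Gamma)$ be the finite-index subgroup that fixes these classes and acts trivially on $\Gamma\backslash T$. Consider
$$\rho:E\longrightarrow\prod_i\mathrm{Out}(S_i)\times\prod_{v\text{ quadratically hanging}}\mathrm{Out}(\Gamma_v).$$
The target has (P), by Case 1, Proposition 4.1 and Lemma 2.3.

By Lemma 5.2, a finite-index subgroup of $\ker\rho$ has trivial image in every $\mathrm{Out}(\Gamma_v)$. Its image in $\mathrm{Out}(\Gamma_e)$ lies in the image of $N_\Gamma(\Gamma_e)$. That image is finite, by (S2) or because $\Gamma_e$ is cyclic. So a finite-index subgroup of $\ker\rho$ lies in the twist group $J\lhd E$.

Each $Z_{\Gamma_{o(e)}}(\Gamma_e)$ is cyclic or convex-cocompact. So $J$ is finitely generated and has (P). By Lemma 2.2, $E$ and $\mathrm{Out}(\Gamma)$ have (P).

*Case 3: $\Gamma$ is arbitrary.* Its noncyclic Grushko factors are one-ended, and they are convex-cocompact by (S3). Cases 1 and 2 apply to them, and Proposition 5.1 completes the proof. ∎
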